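\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Infinitely many gap solitons of periodic nonlinear Schr\"odinger equations with inverse-square and other algebraic defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$-\Delta u+(V(x)+W(x))u=\pm f(x,u)\quad\hbox{in }\R^N,$$
where $V$ and $f$ are periodic in $x$, $0$ is outside the spectrum of $-\Delta+V$, and $f$ is odd, smooth in $u$, superlinear and subcritical. The defect $W$ may be large and singular. Near infinity it attracts solitons and decays algebraically. We prove that there are infinitely many solutions. In fact every interval $[b,b+c_0)$ with $b>0$ contains the energy of a solution, where $c_0$ is the least energy of the problem without defect. No spatial symmetry is required, and no isolatedness or nondegeneracy condition is imposed on the periodic problem. The result covers the Kerr nonlinearity with any attractive Coulomb potential, and with any attractive inverse-square potential below the Hardy constant. In place of the Palais--Smale condition we prove the compactness of individual flow lines, by means of a quantitative Sard theorem.
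\end{abstract}

\section{Introduction}

We are concerned with the Schr\"odinger equation
\begin{equation}\label{NSE}
-\Delta u+(V(x)+W(x))u=\nu f(x,u),\qquad u\in H^1(\R^N),\quad N\ge1 .
\end{equation}
Here $V$ and $f$ describe a periodic medium, which is focusing for $\nu=1$ and defocusing for $\nu=-1$, and $W$ is a defect vanishing at infinity. When $0$ lies in a spectral gap of $-\Delta+V$, the solutions are the gap solitons of nonlinear optics \cite{Pankov}, and the problem is strongly indefinite. The main examples are the Kerr nonlinearity $\Gamma(x)u^3$, the inverse-square defect $-\mu/|x|^2$ and the Coulomb impurity $-\mu/|x|$.

For $W=0$ and odd $f$ there are infinitely many geometrically distinct solutions \cite{KS,SW}. The proofs use the invariance under $\Z^N$, which a defect destroys. Multibump constructions \cite{CZR,Ack} are more robust. However, they require an isolatedness or nondegeneracy condition on the periodic problem, which fails for constant coefficients and can rarely be verified otherwise.

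For $W=-\mu/|x|^2$, Guo and Mederski \cite{GM} found a ground state when $\mu>0$ is below a threshold depending on $V$. For positive $V$, Bieganowski, Konysz and Secchi \cite{BKS} reached the Hardy constant $\mu=(N-2)^2/4$, and Yang, Yu and Tang \cite{YYT} obtained a second, sign-changing solution. These results rest on strict energy inequalities, which restore compactness at the lowest levels only.

More is known if $V$ is constant. Clapp and Weth \cite{CW} found finitely many solutions for attractive $W$. Cerami, Devillanova and Solimini \cite{CDS} found infinitely many, provided that the radial derivative of $W$ is positive near infinity, decays slowly and controls the tangential derivatives. For repulsive $W$ see \cite{WY,CPS,Zhang}. The theorem of \cite{CDS} is the closest predecessor of ours. Its proof uses local Pohozaev identities, and these give no information in a periodic medium, because the force exerted by the lattice dominates the force exerted by a distant defect. To our knowledge no result of this kind has been available for a general periodic background, even when $0$ lies below the spectrum. Our purpose is to prove one.

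We assume the following throughout. As usual $F(x,u)=\int_0^uf(x,t)\,dt$, $2^*=2N/(N-2)$ for $N\ge3$, and $2^*=\infty$ otherwise.
\begin{itemize}
\item[(V)] $V\in L^\infty(\R^N)$ is $\Z^N$-periodic and $0\notin\sigma(-\Delta+V)$. If $\nu=-1$, then also $\inf\sigma(-\Delta+V)<0$.
\item[(W1)] There are $\theta<1$ and $C>0$ such that for all $u\in H^1(\R^N)$
$$\int|W|u^2\le C\|u\|_{H^1}^2,\qquad -\int Wu^2\le\theta\int|\nabla u|^2+C\int u^2 .$$
\item[(W2)] There are $\delta,C>0$ and a positive $w\in C^1(\R^N)$ such that $w\le C(1+|x|)^{-\delta}$, $|\nabla w|\le Cw^{1+\delta}$, and $|\nu W+w|\le Cw^{1+\delta}$ for large $|x|$.
\item[(F1)] $f$ is measurable and $\Z^N$-periodic in $x$, and odd and $C^\infty$ in $u$. Each $\partial_u^jf$ is bounded on every set $\R^N\times[-M,M]$, and $f_u(x,0)=0$.
\item[(F2)] $|f_u(x,u)|\le C(1+|u|^{p-2})$ for some $2<p<2^*$.
\item[(F3)] $f(x,u)u\ge qF(x,u)$ for some $q>2$, and $\inf_xF(x,u)>0$ for $u\ne0$.
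\item[(F4)] $u\mapsto f(x,u)/u$ is nondecreasing on $(0,\infty)$.
\end{itemize}
If $\Gamma$ is periodic, bounded and $\inf\Gamma>0$, then (F1)--(F4) hold for $\Gamma(x)u^3$ when $N\le3$, and for $\Gamma(x)u((1+u^2)^{(p-2)/2}-1)$ in every dimension. Condition (W2) holds if $\nu W=-|x|^{-s}a(x/|x|)+O(|x|^{-s-\eps})$ at infinity, with $s,\eps>0$ and $a$ positive and $C^1$. It also allows tails which are not monotone, such as $\nu W=-(2+\sin|x|^{1/2})/|x|$. On bounded sets only (W1) is required.

Put $H_0:=\nu(-\Delta+V)$ and $H:=\nu(-\Delta+V+W)$, so that \eqref{NSE} reads $Hu=f(x,u)$. The energy is
$$\J(u):=\frac12\langle Hu,u\rangle-\int_{\R^N}F(x,u)\,dx ,$$
and $\J_0$ denotes the same functional with $W=0$. Under the above assumptions $\J_0$ has a nontrivial critical point, for either sign $\nu$ (see \cite{KS,Pankov}). We set
$$c_0:=\inf\{\J_0(u):\ \J_0'(u)=0,\ u\ne0\}>0 .$$

Our main result is the following.

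\begin{Th}\label{Th1}
For every $b>0$, equation \eqref{NSE} has a solution $u$ with
$$b\le\J(u)<b+c_0 .$$
In particular there are infinitely many solutions, and their energies are unbounded.
\end{Th}

Thus, for $N\ge3$, the equation
$$-\Delta u+\Big(V(x)-\frac{\mu}{|x|^2}\Big)u=\nu f(x,u)$$
has infinitely many solutions for all $0<\mu<(N-2)^2/4$ if $\nu=1$, and for all $\mu<0$ if $\nu=-1$. The defect is allowed to push eigenvalues through $0$, and $0$ itself may be an eigenvalue of $H$.

The conclusion fails without a defect, since the nontrivial $H^1$ solutions of $-u''+u=u^3$ all have energy $c_0$. Adding $\eps W$ to this equation shows that $c_0$ cannot be replaced by a smaller constant. Indeed, by the usual decomposition of Palais--Smale sequences, the energies in any bounded range approach multiples of $c_0$ as $\eps\to0$.

The Palais--Smale condition fails at every level $c+jc'$, $j\ge1$, where $c$ is a critical value of $\J$ and $c'>0$ is a critical value of $\J_0$. We make no attempt to avoid these levels. We show instead that the loss of compactness never occurs along a flow line. Fix a small $\lambda>0$ with $-\lambda\notin\sigma(H)$, as specified in Section \ref{sec:setting}, and put
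$$g(x,u):=\lambda u+f(x,u),\qquad G:=(H+\lambda)^{-1},\qquad X:=L^2(\R^N)\cap L^p(\R^N).$$
The equilibria of
\begin{equation}\label{flow}
\dot u=-u+Gg(x,u),\qquad u(0)=u_0\in X,
\end{equation}
are the solutions of \eqref{NSE}. The dual energy $\Psi$, defined in \eqref{Psi} below, decreases along \eqref{flow}.

\begin{Th}\label{Th2}
Suppose that $u_0\in X$ has compact support and that $\Psi$ is bounded from below along the solution of \eqref{flow}. Then this solution is global and its orbit is relatively compact in $X$. Each limit point $u_\infty$ as $t\to\infty$ solves \eqref{NSE}, and $\J(u_\infty)=\lim_{t\to\infty}\Psi(u(t))$.
\end{Th}

The idea is as follows. A distant group of bumps can move away from the defect only by spending energy stored in the group. A quantitative Sard theorem shows that the energies of almost critical groups lie near a small number of curves, along which the energy increases with the distance. The energy of an isolated group decreases in time, so the group meets each curve only briefly, and it cannot travel far. An induction on the energy then deals with groups which split and merge.

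The smoothness of $f$ is essential for this argument, so non-integer pure powers are not covered. Nor do we treat defects which repel solitons, such as $\mu<0$ with $\nu=1$.

Several tools come from earlier work. Dual functionals were applied to gap problems by Alama and Li \cite{AL}, and \eqref{flow} with its Lyapunov function has the form introduced by Hopfield \cite{Hop}. The principle that only flow lines matter goes back to Bahri \cite{Bahri}. Our weighted estimates are of Combes--Thomas type \cite{CT}, and almost monotone local energies are familiar from the theory of multi-solitons \cite{MMT}. The treatment of almost critical values adapts the method of Yomdin \cite{Yom}, and its use along a flow is in the spirit of Kurdyka \cite{Kur}.

The plan is as follows. Section \ref{sec:setting} introduces the dual energy and gives bounds for the flow. In Section \ref{sec:Th1} we deduce Theorem \ref{Th1} from Theorem \ref{Th2}, and in Section \ref{sec:Th2} we prove Theorem \ref{Th2}. The Sard-type result, Lemma \ref{LemSard}, is proved in Section \ref{sec:Sard}.

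\section{Variational setting}\label{sec:setting}

We write $|\cdot|_k$ for the norm of $L^k(\R^N)$ and $\|\cdot\|$ for the norm of $H^1(\R^N)$, and we often omit the variable $x$. By (W1), $H$ is self-adjoint with form domain $H^1$. By (W2), $W\to0$ at infinity.

\begin{Lem}\label{LemEss}
$\sigma_{\rm ess}(H)\subset\sigma(H_0)$.
\end{Lem}
\begin{proof}
Let $|u_n|_2=1$, $u_n\rightharpoonup0$ and $(H-E)u_n\to0$ in $L^2$. Then $(u_n)$ is bounded in $H^1$ and tends to $0$ in $L^2_{loc}$. Let $\zeta$ be smooth, equal to $0$ on a large ball and to $1$ near infinity. Then $(H_0-E)(\zeta u_n)\to0$ in $H^{-1}$ and $|\zeta u_n|_2\to1$. Hence $E\in\sigma(H_0)$.
\end{proof}

Fix $a>0$ with $[-a,a]\cap\sigma(H_0)=\emptyset$. The spectral subspace $X_0$ of $H$ for $[-a,a]$ is finite dimensional. Fix $\lambda\in(0,a)$ with $-\lambda\notin\sigma(H)$. Then $G:H^{-1}\to H^1$ is an isomorphism, and
\begin{equation}\label{Gperp}
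\langle u,Gu\rangle\le\frac{|u|_2^2}{a+\lambda}\qquad\hbox{if }u\perp X_0\hbox{ in }L^2 .
\end{equation}

\begin{Lem}\label{LemWeight}
There are $\kappa_0,C_0>0$ with the following property. Call a positive bounded function $\omega$ \emph{admissible} if $\log\omega$ is $\kappa_0$-Lipschitz. Then for admissible $\omega$, $\vp\in H^1$ and $A\in\{H_0,H+\lambda\}$,
$$\|\omega\vp\|\le C_0\|\omega A\vp\|_{H^{-1}} .$$
Moreover $\|H_0^{-1}\vp\|\le C_0|\vp|_2$ and $\|H_0^{-1}\vp\|_{W^{1,\infty}}\le C_0|\vp|_\infty$ for $\vp\in L^2\cap L^\infty$.
\end{Lem}
\begin{proof}
If $\inf\omega>0$, then $\omega A\omega^{-1}-A:H^1\to H^{-1}$ has norm $O(\kappa_0)$, and the first estimate follows for small $\kappa_0$. In general we apply it to $\omega+1/n$ and let $n\to\infty$. Taking $\omega=\exp(-\kappa_0|x-y|)$, we bound $H_0^{-1}\vp$ in $H^1(B(y,2))$ by $C|\vp|_\infty$. Interior regularity gives the last estimate, after enlarging $C_0$.
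\end{proof}

Put
$$K(x,u):=\tfrac12f(x,u)u-F(x,u),\qquad\cK(u):=\int K(x,u),\qquad B(u):=\int f(x,u)u .$$
Our assumptions give $K\ge(\frac12-\frac1q)fu\ge0$ and $g_u\ge g/u\ge\lambda$. They also give $|f|\le Cu^2$ for $|u|\le1$, $fu\ge cu^2$ for $|u|\ge1$, and $|f|^{p'}\le C_\eps fu$ for $|u|\ge\eps$. In particular
\begin{equation}\label{fB}
\|f(u)\|_{H^{-1}}\le C(1+B(u)^{1/p'}).
\end{equation}
The map $u\mapsto g(u)$ from $X$ to $L^2+L^{p'}\subset H^{-1}$ is $C^1$, and it is Lipschitz on bounded sets. For $u\in X$ we define
\begin{equation}\label{Psi}
\cN(u):=\int\frac\lambda2u^2+f(u)u-F(u),\qquad\Psi(u):=\cN(u)-\frac12\langle g(u),Gg(u)\rangle,
\end{equation}
and we write
$$v:=Gg(u),\qquad e:=u-v .$$
Then \eqref{flow} reads $\dot u=-e$, and
\begin{equation}\label{ident}
\Psi'(u)\vp=\int g_u(u)e\vp,\qquad\Psi(u)=\cK(u)+\frac12\langle g(u),e\rangle,\qquad Hv=f(u)+\lambda e .
\end{equation}
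If $e=0$, then $u$ solves \eqref{NSE} and $\Psi(u)=\cK(u)=\J(u)$.

\begin{Lem}\label{LemBounded}
Let $u$ be a maximal solution of \eqref{flow} along which $\Psi$ is bounded from below. Then $u$ is global, $v(t)$ and $u(t)-\exp(-t)u_0$ are bounded in $H^1$, and $e(t)\to0$ in $X$.
\end{Lem}
\begin{proof}
The function $P(t):=\int g_u(u)e^2=-\frac{d}{dt}\Psi(u)$ is integrable, and $P\ge\lambda|e|_2^2$. Write $B=B(u(t))$. Since $g^2\le g_u\,gu$, we have
$$|\langle g(u),e\rangle|\le P^{1/2}(\lambda|u|_2^2+B)^{1/2}.$$
By \eqref{ident} and $\Psi(u)\le\Psi(u_0)$ we get
\begin{equation}\label{BP}
B\le C(1+P+P^{1/2}|u|_2).
\end{equation}
The function $A(t):=1+\int\frac\lambda2u^2+F(u)$ satisfies $\dot A=-\langle g(u),e\rangle$. Hence
\begin{equation}\label{Adot}
\lambda|u|_2^2+B\le C(A+P),\qquad\Big|\frac{d}{dt}\sqrt A\Big|\le C(P^{1/2}+P).
\end{equation}

Since $0\notin\sigma_{\rm ess}(H)$, there is a ball $B_1$ with $|\vp|_2\le C(\|H\vp\|_{H^{-1}}+|\vp|_{L^2(B_1)})$ for $\vp\in H^1$. Also $|u|^2_{L^2(B_1)}\le C(1+B)$. Consider a time at which $P\le1$. Taking $\vp=v$ and using \eqref{fB} and \eqref{ident}, we obtain $|u|_2\le C(1+B^{1/p'})$. Then \eqref{BP} bounds $B$, so $A$ is bounded at such times. The set $\{P>1\}$ has finite measure, so \eqref{Adot} bounds $A$ at all times.

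It follows that $\|v\|\le C(1+P)$. Therefore
\begin{equation}\label{Duhamel}
u(t)-\exp(-t)u_0=\int_0^t\exp(s-t)v(s)\,ds
\end{equation}
is bounded in $H^1$. Thus $u$ is bounded in $X$ and global, and $v$ is bounded in $H^1$. Finally, $e$ is Lipschitz in $t$ and $\int_0^\infty|e|_2^2\,dt<\infty$, so $|e|_2\to0$. As $e-\exp(-t)u_0$ is bounded in $H^1$ and $p<2^*$, also $|e|_p\to0$.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{sec:Th1}

Let $I^k:=[-1,1]^k$, where $I^0=\{0\}$ has empty boundary. We first show that large odd families must reach high levels.

\begin{Lem}\label{LemLink}
For every $b>0$ there are $T>0$ and $k\ge1$ such that every odd continuous map $h:I^k\to X$ with $\Psi\circ h<-T$ on $\partial I^k$ satisfies $\max\Psi\circ h\ge b$.
\end{Lem}
\begin{proof}
Let $R:=(a+\lambda)(b+1)/a$ and $\Sigma:=\{\cN\le R\}$. On $\Sigma$ the quantities $|u|_2$ and $B(u)$ are bounded. Hence $\Psi\ge-T$ on $\Sigma$ for some $T>0$, and $z(u):=G(2\lambda u+f(u))$ is bounded in $H^1$ on $\Sigma$. If $\cN(u)=R$ and $u\perp X_0$, then \eqref{Gperp} gives
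\begin{equation}\label{lower}
\Psi(u)\ge b+1-\tfrac12\langle f(u),z(u)\rangle .
\end{equation}
On $\Sigma$ we have $|\langle f(u),z(u)\rangle|\le C\eps+C_\eps|z(u)|_p$ for every $\eps\in(0,1)$.

Partition $\R^N$ into congruent cubes $(Q_i)_{i\ge1}$ and put $z_i(u):=\int_{Q_i}z(u)$. By the Poincar\'e inequality and interpolation, $|z(u)|_p$ is as small as we like on $\Sigma$ if the cubes are small and then $\sup_i|z_i(u)|$ is small. So we can fix the cubes and $\eps_1>0$ such that $|\langle f(u),z(u)\rangle|\le2$ whenever $u\in\Sigma$ and $\sup_i|z_i(u)|\le\eps_1$.

There is $n$ such that, for each $u\in\Sigma$, at most $n$ indices satisfy $|z_i(u)|>\eps_1$. Let $\xi$ be an odd continuous function vanishing exactly on $[-\eps_1,\eps_1]$. Let $P_0$ be the orthogonal projection onto $X_0$, and put
$$\Theta(u):=\Big(P_0u,\ \sum_{i\ge1}\xi(z_i(u))\,(1,i,\dots,i^{n-1})\Big)\in X_0\times\R^n .$$
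The sum is locally finite, so $\Theta$ is odd and continuous. If $\cN(u)=R$ and $\Theta(u)=0$, then all $\xi(z_i(u))$ vanish, by the Vandermonde determinant. In that case \eqref{lower} gives $\Psi(u)\ge b$.

Let $k>\dim X_0+n$. The set $\{\cN\circ h<R\}$ is a symmetric open neighbourhood of $0$ whose closure misses $\partial I^k$. By the Borsuk--Ulam theorem, $\Theta\circ h$ has a zero on its boundary.
\end{proof}

Next we show that one more parameter costs at most $c_0$.

\begin{Lem}\label{LemJoin}
Let $T,b>0$ and $k\ge0$. Let $h:I^k\to X$ be odd and continuous, with $\max\Psi\circ h<b$ and $\Psi\circ h<-T-c_0-1$ on $\partial I^k$. Then there is an odd continuous map $\tilde h:I^{k+1}\to X$, whose values have compact support, such that $\max\Psi\circ\tilde h<b+c_0$ and $\Psi\circ\tilde h<-T$ on $\partial I^{k+1}$.
\end{Lem}
\begin{proof}
Take a nontrivial critical point $u_*$ of $\J_0$ with
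$$\J_0(u_*)<c_0+\min\{1,\,b-\max\Psi\circ h\}.$$
By elliptic regularity $u_*$ is bounded. Define an odd continuous curve $\gamma:\R\to X$ by $g(\gamma(t))=tg(u_*)$. Let $\Psi_0$ be defined as $\Psi$, with $G_0:=(H_0+\lambda)^{-1}$ in place of $G$. Since $G_0g(u_*)=u_*$,
$$\frac{d}{dt}\Psi_0(\gamma(t))=t\int g(u_*)\Big(\frac{\gamma(t)}t-u_*\Big),\qquad t>0 .$$
By (F3) and (F4), $|\gamma(t)|/t$ is nonincreasing, equals $|u_*|$ at $t=1$, and tends to $0$ pointwise. Hence $\max\Psi_0\circ\gamma=\J_0(u_*)$, and $\Psi_0(\gamma(t_0))<-T-b$ for some $t_0>0$.

Multiply $h$ and $\gamma$ by the characteristic function of a large ball, and denote the results by $h_1$ and $\gamma_1$. On $I^k$ and $[-t_0,t_0]$ this changes the energies arbitrarily little. For $y\in\Z^N$ put
$$\tilde h(\xi,t):=h_1(\xi)+\gamma_1(t_0t)(\cdot-y).$$
For large $|y|$ the two supports are disjoint. We have $G-G_0=-\nu GWG_0$. Moreover, for $\vp\in H^1$, $\vp(\cdot-y)\rightharpoonup0$ in $H^1$ and $W\vp(\cdot-y)\to0$ in $H^{-1}$ as $|y|\to\infty$. Therefore
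$$\Psi(\tilde h(\xi,t))\to\Psi(h_1(\xi))+\Psi_0(\gamma_1(t_0t))$$
uniformly on $I^{k+1}$. The required strict inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Suppose that no solution has energy in $[b,b+c_0)$. We claim that for all $k\ge0$ and $T>0$ there is an odd continuous map $h:I^k\to X$ with $\max\Psi\circ h<b$ and $\Psi\circ h<-T$ on $\partial I^k$. This contradicts Lemma \ref{LemLink}.

For $k=0$ take $h=0$. Assume the claim for $k$, and let $\tilde h$ be given by Lemma \ref{LemJoin}. Let $\vartheta(s):=\min\{1,\max\{0,s/b\}\}$, and deform $\tilde h$ by the flow of $\dot u=-\vartheta(\Psi(u))e$. This flow is odd, fixes $\{\Psi\le0\}$, and is global by Lemma \ref{LemBounded}.

If an orbit starting in $\tilde h(I^{k+1})$ stayed in $\{\Psi\ge b\}$, it would solve \eqref{flow}. Theorem \ref{Th2} would then give a solution with energy in $[b,b+c_0)$. So every such orbit enters the open, positively invariant set $\{\Psi<b\}$. By compactness of $I^{k+1}$, all of them are in this set at some common time. This proves the claim for $k+1$.
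\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{sec:Th2}

Put $\eps_0:=1/(16C_0)$, and fix $\beta>0$ such that $|f_u|\le\eps_0$ for $|u|\le2\beta$. By a \emph{unit cube} we mean a set $y+[0,1]^N$ with $y\in\Z^N$.

Let $M\ge1$ be fixed. For a union $Q$ of unit cubes, a function $U$ with $|U|_\infty\le\eps_0$, and $\gamma>0$, let $\cA(Q,U,\gamma)$ be the set of pairs $(s,\vp)$ such that $s\in[0,\eps_0]$,
\begin{equation}\label{classA}
\|\vp\|+|\vp|_\infty\le M,\qquad|\vp|_2\ge1/M,\qquad|\vp|\le\beta\ \hbox{ outside }Q,
\end{equation}
and $|(H_0+U-s)\vp-f(\vp)|_2\le\gamma$. The following lemma is proved in Section \ref{sec:Sard}.

\begin{Lem}\label{LemSard}
For all $k,M\ge1$ and $\eta>0$ there are $c,C>0$ with the following property. If $Q$ consists of at most $k$ unit cubes, then $\cA(Q,U,\gamma)$ can be split into at most $C(1+\gamma^{-\eta})$ classes such that
$$\cK(\vp')-\cK(\vp)\le-c(s'-s)+C\gamma$$
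whenever $(s,\vp)$ and $(s',\vp')$ belong to the same class and $s\le s'$.
\end{Lem}

From now on $u$ is a solution as in Theorem \ref{Th2}, and constants may depend on it.

Outside a large ball, $W$ is bounded and $u_0=0$. There, by \eqref{Duhamel}, any bound for $v$ which is uniform in $t$ and over unit balls also holds for $u$. Since $p<2^*$, finitely many applications of interior $L^q$ estimates to $(H+\lambda)v=g(u)$ show that $u(t)$ and $v(t)$ are bounded in $W^{1,\infty}(\{|x|>R_0-1\})$ for some $R_0$. Put $\Omega:=\{|x|\ge R_0\}$ and $\Omega^c:=\R^N\setminus\Omega$. We may assume that $|W|\le\eps_0$ on $\Omega$. On $\Omega$ the function $v$ is continuous in $(t,x)$, $e(t)\to0$ uniformly, and
\begin{equation}\label{eqv}
|Hv-f(v)|\le C|e| .
\end{equation}
We locate the bumps by means of the compact sets
$$Z(t):=\{x\in\Omega:\ |v(t,x)|\ge\beta\},\qquad Z^*(t):=\{x\in\Omega:\ |v(t,x)|\ge2\beta\}.$$
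They are uniformly bounded on bounded time intervals.

\begin{Lem}\label{LemLocal}
For all admissible $\omega$ and $t\ge0$,
$$\|\omega v\|+\|\omega\dot v\|\le C\Big(|\omega e|_2+\sup_{Z^*(t)\cup\Omega^c}\omega\Big).$$
\end{Lem}
\begin{proof}
By \eqref{ident}, $H_0v=f(u)+\lambda e-\nu Wv$. The right side is at most $2\eps_0|v|+C|e|$ in absolute value on $\Omega\setminus Z^*$, and at most $C(|v|+|e|)$ on $Z^*$. By (W1), its restriction to $\Omega^c$, multiplied by $\omega$, has $H^{-1}$ norm at most $C\sup_{\Omega^c}\omega$. We apply Lemma \ref{LemWeight} and absorb the term $2\eps_0C_0|\omega v|_2$. For $\dot v$ we argue in the same way with $(H+\lambda)\dot v=-g_u(u)e$.
\end{proof}

For a set $A\subset\R$ we shall measure energy by
$$m_t(A):=\int_{\Omega\cap\{r\in A\}}K(x,v(t,x))\,dx,\qquad\hbox{where }r:=c_1w^{-\delta}.$$
By (W2) we can choose $c_1>0$ so that $r$ is $1$-Lipschitz. Put $\alpha:=1/\delta$ and $s(y):=(y/c_1)^{-\alpha}$. Then $|x|\le Cr(x)^{\alpha^2}$, and for large $|x|$
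\begin{equation}\label{Wr}
|\nu W(x)+s(r(x))|\le Cr(x)^{-\alpha-1}.
\end{equation}

There are integers $k,J$ and numbers $m_0,d,t_0>0$ such that the following hold for $t\ge t_0$.
\begin{itemize}
\item[(Z1)] $Z(t)$ is covered by $k$ unit cubes, and $m_t(\R)\le Jm_0$.
\item[(Z2)] If $x\in Z(t)$ and $|x|$ is large, then $\int_{B(x,1)}K(v(t))\ge2m_0$.
\item[(Z3)] If $x\in Z(t)$ and $|x|$ is large, then $\dist(x,Z^*(t))\le d$.
\end{itemize}
The first two follow from the $L^2$ and Lipschitz bounds for $v$ and from (F3). For (Z3) use Lemma \ref{LemLocal} with $\omega=\exp(-\kappa_0|\cdot-x|)$: the left side is bounded away from zero, while $|e(t)|_2\to0$. We may increase $t_0$ without changing the other constants, so we can assume that $|e(t)|_2$ and $\sup_\Omega|e(t)|$ are as small as needed.

Our goal is to show that $S(t):=r(Z(t))\subset\R$ stays bounded. Let $\rho$ be a large parameter, and put $\ell:=(\log\rho)^2$. Constants will not depend on $\rho$.

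Let $I\subset[t_0,\infty)$ be a compact interval. A number $R\in[\rho,4\rho]$ is a \emph{gate} on $I$ if $\dist(R,S(t))\ge\ell$ for all $t\in I$. A \emph{window} on $I$ is an interval $\cW=(R^-,R^+)$, where $R^+$ is a gate and $R^-$ is a gate or $-\infty$. Its \emph{top} is
$$T(t):=\max(S(t)\cap\cW),\qquad\max\emptyset:=-\infty .$$
The times at which $S(t)$ meets a given compact interval form a closed set, so $T$ is upper semicontinuous. By (Z3),
\begin{equation}\label{nojump}
\hbox{if }y\in S(t)\hbox{ and }y\ge\rho/2,\hbox{ then }\dist(y,S(t'))\le d\hbox{ for all }t'\hbox{ near }t .
\end{equation}

Suppose that $T(t)\le y$ and $T(t')\ge y'$, where $t<t'$, $y\ge\rho$ and $y'>y+d$. Let $t^+$ be the first time after $t$ with $T\ge y'$, and let $t^-$ be the supremum of the times in $[t,t^+]$ with $T\le y$. We call $[t^-,t^+]$ the \emph{crossing} of $[y,y']$. By \eqref{nojump},
\begin{equation}\label{crossing}
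y\le T\le y'+d\ \hbox{ on }[t^-,t^+],\qquad T(t^-)\le y+d,\qquad T(t^+)\ge y' .
\end{equation}

For a bounded window $\cW$ we introduce a local energy and a local speed. With $\kappa\in(0,\kappa_0/2]$ to be fixed below, put $\chi:=\exp(-2\kappa\dist(r,\cW))$ and
$$E(t):=\int\chi\Big(K(u)+\frac12g(u)e\Big),\qquad D(t):=|\chi^{1/2}e|_2,\qquad\tau:=\exp(-\kappa\ell/4).$$
Note that $\tau$ is smaller than any power of $1/\rho$ when $\rho$ is large.

\begin{Lem}\label{LemWindow}
There are $\kappa$ and $M$ such that, for large $\rho$ and every bounded window $\cW$ on $I$, the following hold.

\emph{(a)} $\dot E\le-\frac\lambda2D^2+C\tau^2$ on $I$.

\emph{(b)} For each $t\in I$ there are $n\le k$ functions $\vp_1,\dots,\vp_n$, with $n\ge1$ if $S(t)\cap\cW\ne\emptyset$, such that
$$|H\vp_j-f(\vp_j)|_2\le C(D+\tau),\qquad\Big|E-\sum_j\cK(\vp_j)\Big|\le C(D+\tau).$$
The support of $\vp_j$ has diameter at most $C\ell$, and on it $\dist(r,S(t)\cap\cW)<\ell/2$. Each $\vp_j$ satisfies \eqref{classA} for a union $Q_j$ of at most $k$ unit cubes meeting its support.

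\emph{(c)} If $t<t'$ are in $I$, then $E(t')\le E(t)+\rho^{-\alpha-2}$ and $m_{t'}(\cW)\le m_t(\cW)+m_0$.
\end{Lem}
\begin{proof}
(a) We have $E=\int\chi(\frac\lambda2u^2+f(u)u-F(u))-\frac12\langle g(u),\chi v\rangle$ and $g(u)=(H+\lambda)v$. Differentiation gives
$$\dot E=-\int\chi g_u(u)e^2+\frac\nu2\int\nabla\chi\cdot(v\nabla\dot v-\dot v\nabla v).$$
The weight $\omega:=\exp(-\kappa\dist(r,\{R^-,R^+\}))$ is admissible. It satisfies $\omega^2\le\chi$ and $|\nabla\chi|\le2\kappa\omega^2$, and $\omega\le\tau$ on $Z(t)\cup\Omega^c$. By Lemma \ref{LemLocal},
$$\dot E\le-\lambda D^2+C\kappa(D+\tau)^2,$$
with $C$ independent of $\kappa$. We fix $\kappa$ so small that (a) follows.

(b) Let $Z':=Z(t)\cap\{r\in\cW\}$ and $\varrho(x):=\dist(x,Z')$. Since $r$ is $1$-Lipschitz, $\{\varrho<\ell\}\subset\{r\in\cW\}$. The weight $\chi^{1/2}\exp(-\kappa(\ell/4-\varrho)_+)$ is admissible, and it is at most $\tau$ on $Z(t)\cup\Omega^c$. Lemma \ref{LemLocal} yields
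\begin{equation}\label{tail}
\int_{\{\varrho\ge\ell/4\}}\chi(v^2+|\nabla v|^2)\le C(D+\tau)^2 .
\end{equation}
By (Z1), the set $\{\varrho<\ell/2\}$ has at most $k$ components, each of diameter at most $C\ell$. Choose a smooth $\zeta:\R^N\to[0,1]$ supported in this set, equal to $1$ on $\{\varrho\le\ell/4\}$, and with $|\nabla\zeta|+|\Delta\zeta|\le C$. Let the $\vp_j$ be the restrictions of $\zeta v$ to the components.

Each component contains a point of $Z'$, so \eqref{classA} holds for a suitable $M$. The first estimate in (b) follows from \eqref{eqv} and \eqref{tail}. On $\Omega$ we have
$$|K(u)-K(v)|+|g(u)e|\le C(|u|+|v|)|e|,\qquad K(v)\le Cv^2,$$
and on $\Omega^c$ we have $\chi\le\tau$. Hence $E=\int_\Omega\chi K(v)+O(D+\tau)$. Together with \eqref{tail} this gives the second estimate, and also
\begin{equation}\label{Em}
|E(t)-m_t(\cW)|\le C(D+\tau).
\end{equation}

(c) Suppose that $E(t')>E(t)$. Every value between $E(t)$ and $E(t')$ is taken at a time when $\dot E\ge0$, and then $D\le C\tau$ by (a). At such a time
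$$(0,\vp_j)\in\cA(Q_j,\nu W1_\Omega,C\tau),\qquad Q_j\subset B(0,C\rho^{\alpha^2}).$$
Apply Lemma \ref{LemSard} with $\eta=1/(2k)$. Label the time by $n$, the sets $Q_j$ and the classes of the pairs $(0,\vp_j)$. There are at most $\rho^C\tau^{-1/2}$ labels, and values of $E$ with the same label differ by at most $C\tau$. Hence
$$E(t')-E(t)\le C\rho^C\tau^{1/2}\le\rho^{-\alpha-2}.$$
The inequality for $m_t$ follows from \eqref{Em}, because $D\le|e|_2$ is small.
\end{proof}

The next lemma says that a group of bumps cannot make many outward steps while it stays together. It is the only place in this section where the sign of $W$ and the periodicity are used.

\begin{Lem}\label{LemSteps}
Let $\eta>0$ and let $\rho$ be large. Let $\cW$ be a bounded window on $I$, let $\ell\le A\le\rho$, and let $y_i=y_0+iA\in[\rho,4\rho]$ for $1\le i\le n$. Let $I_1,\dots,I_n$ be compact subintervals of $I$, in increasing order and with disjoint interiors, such that for each $i$:
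\begin{itemize}
\item[(i)] $\emptyset\ne S(t)\cap\cW\subset[y_i-A,y_i+A]$ for all $t\in I_i$;
\item[(ii)] the top at the end of $I_i$ exceeds the top at its beginning by at least $\ell$.
\end{itemize}
Then $n\le\rho^\eta$.
\end{Lem}
\begin{proof}
Let $D_i:=\min_{I_i}D$ be attained at $t_i$, and put
$$\gamma_i:=D_i+A\rho^{-\alpha-1}\in[\rho^{-\alpha-1},1].$$

By (ii) and (Z3), there is a point $x$ such that $\chi=1$ on $B(x,1)$, $|v(x)|\ge2\beta$ at the end of $I_i$, and $|v|<\beta$ on $B(x,1)$ at its beginning. Since $v$ is uniformly Lipschitz and $e$ is uniformly small, $u$ changes by at least $\beta/4$ on a ball of fixed radius. As $\dot u=-e$, we get $\int_{I_i}D\,dt\ge c$.

If $D_i\ge\rho^{-\alpha-2}$, Lemma \ref{LemWindow}(a) gives $\dot E\le-\frac\lambda4D_iD$ on $I_i$, so $E$ drops by at least $cD_i$ across $I_i$. For the other intervals, and for the times between them, we use Lemma \ref{LemWindow}(c). We obtain, for $i<i'$,
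\begin{equation}\label{drop}
E(t_i)-E(t_{i'})\ge c\sum_{i<l<i'}D_l-C(i'-i)\rho^{-\alpha-2}.
\end{equation}

Let $\gamma$ be the power of $2$ with $\gamma/2<\gamma_i\le\gamma$, and let $\vp_j$ be the functions given by Lemma \ref{LemWindow}(b) at time $t_i$. By (i) and \eqref{Wr}, $|\nu W+s(y_i)|\le CA\rho^{-\alpha-1}$ on their supports. Translate each $\vp_j$ by its own lattice vector so that $Q_j\subset B(0,C\ell)$. This does not change $\cK(\vp_j)$, and it gives
$$(s(y_i),\vp_j)\in\cA(Q_j,0,C\gamma).$$
Apply Lemma \ref{LemSard} with exponent $\eta/(4k(\alpha+1))$. Label the index $i$ by $\gamma$, the number of functions $\vp_j$, the sets $Q_j$ and the classes. There are at most $C\ell^C\rho^{\eta/4}\le\rho^{\eta/2}$ labels.

Suppose that $i<i'$ have the same label. Since $s(y_i)-s(y_{i'})\ge c(i'-i)A\rho^{-\alpha-1}$, Lemmas \ref{LemSard} and \ref{LemWindow}(b) give
$$E(t_i)-E(t_{i'})\le-c(i'-i)A\rho^{-\alpha-1}+C\gamma .$$
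Comparing with \eqref{drop}, we find for large $\rho$ that
$$\sum_{i<l<i'}\gamma_l\le C\gamma .$$
Every index $l$ with the same label has $\gamma_l>\gamma/2$. So each label is used a bounded number of times, and $n\le C\rho^{\eta/2}\le\rho^\eta$.
\end{proof}

We now remove the assumption that the group stays together. Put
$$\eta:=\frac1{J+2},\qquad L_j:=\rho^{(j+1)\eta}\quad(0\le j\le J).$$

\begin{Lem}\label{LemInduction}
Let $0\le j\le J$ and let $\rho$ be large. Let $\cW$ be a window on $I$ with $m_t(\cW)\le jm_0$ for all $t\in I$. Then there are no $t<t'$ in $I$ and $y\ge\rho+L_j$ such that $T(t)\le y$ and $T(t')\ge y+L_j$.
\end{Lem}
\begin{proof}
For $j\le1$ this follows from (Z2). Let $j\ge2$ and assume the assertion for $j-1$. Put $L:=L_{j-1}$ and $\Lambda:=8k(J+2)$.

\emph{Step 1. Suppose that $T\ge y$ on $[t_1,t_2]\subset I$ and that $T(t_2)\ge T(t_1)+\Lambda L$. Then $S(t_1)\cap\cW$ does not meet $[\rho+L,\,y-\Lambda L]$.}

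Suppose that $z_0$ belongs to both sets, and put $\sigma_0:=t_1$. We construct times $\sigma_i$ and points $z_i\in S(\sigma_i)$ with $z_0\le z_i\le z_0+8kLi$.

By (Z1), $S(\sigma_i)$ is covered by $k$ intervals of length $\sqrt N$. Hence there is $b_i\in S(\sigma_i)\cap[z_i,z_i+5kL]$ such that $(b_i,b_i+4L)$ misses $S(\sigma_i)$. Put $R_i:=b_i+2L$. Then $R_i+2\ell\le z_i+8kL$, which is less than $y$ as long as $i\le J$.

Let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $S$ meets $[R_i-2\ell,R_i+2\ell]$. If there is no such time before $t_2$, put $\sigma_{i+1}:=t_2$ and stop. By \eqref{nojump}, $R_i$ is a gate on $[\sigma_i,\sigma_{i+1}]$. It splits $\cW$ into a lower window $\cW_i^-$ and a bounded upper window $\cW_i^+$.

On $[\sigma_i,\sigma_{i+1}]$ the upper window contains $T(t)$, so $m_t(\cW_i^-)\le(j-2)m_0$ by (Z2). At time $\sigma_i$ the lower window contains $z_i$, so $m_{\sigma_i}(\cW_i^+)\le(j-2)m_0$. Then Lemma \ref{LemWindow}(c) gives $m_t(\cW_i^+)\le(j-1)m_0$ on the whole interval. The induction hypothesis thus applies to both windows. It shows that the top of $\cW_i^-$ stays below $b_i+L$, and that
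$$T(\sigma_{i+1})<T(\sigma_i)+L .$$

If we have not stopped, choose $z_{i+1}\in S(\sigma_{i+1})\cap[R_i-2\ell,R_i+2\ell]$. As $b_i+L<R_i-2\ell$, this point belongs to $\cW_i^+$. It lies below $R_{i+1}$. By (Z2) and Lemma \ref{LemWindow}(c),
$$m_{\sigma_{i+1}}(\cW_{i+1}^+)\le m_{\sigma_{i+1}}(\cW_i^+)-2m_0\le m_{\sigma_i}(\cW_i^+)-m_0 .$$
So the construction stops after at most $J$ stages. Hence $T(t_2)<T(t_1)+JL$, which is a contradiction.

\emph{Step 2.} Suppose that the assertion fails for $y=y_0$, and let $[t^-,t^+]$ be the crossing of $[y_0,y_0+L_j]$. Put
$$A:=3\Lambda L,\qquad y_i:=y_0+iA,\qquad n:=\lfloor L_j/A\rfloor-2 .$$
For $1\le i\le n$ let $[t_i^-,t_i^+]$ be the crossing of $[y_i,y_{i+1}]$, starting from the time $t^-$. These intervals are in increasing order and have disjoint interiors.

Let $t\in I':=[t^-,t_n^+]$. By \eqref{crossing}, $T\ge y_0$ on $[t,t^+]$ and $T(t^+)-T(t)\ge A-d$. By Step 1, $S(t)\cap\cW$ misses $[\rho+L,\,y_0-\Lambda L]$. Therefore
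$$R':=\max\{R^-,\ y_0-\Lambda L-\ell\}$$
is a gate on $I'$. The bounded window $\cW':=(R',R^+)$ has the same top as $\cW$ on $I'$.

Let $I_i$ be the part of $[t_i^-,t_i^+]$ up to the first time at which $T\ge y_i+A/3$. For $t\in I_i$ we have $T\ge y_i$ on $[t,t_i^+]$ and $T(t_i^+)-T(t)\ge2A/3-d\ge\Lambda L$. Step 1 now gives
$$S(t)\cap\cW'\subset[y_i-A,y_i+A].$$
Moreover the top increases by at least $A/3-d\ge\ell$ across $I_i$. By Lemma \ref{LemSteps}, $n\le\rho^{\eta/2}$. But $n\ge\rho^\eta/(3\Lambda)-3$, which is impossible for large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The solution is global by Lemma \ref{LemBounded}. Suppose that $\bigcup_tS(t)$ is unbounded. Take $\rho$ so large that $S(t_0)\subset(-\infty,2\rho]$, and let $t_1$ be the first time after $t_0$ at which $\max S\ge3\rho$. By \eqref{nojump}, $(-\infty,4\rho)$ is a window on $[t_0,t_1]$. Its top goes from at most $2\rho$ to at least $3\rho\ge2\rho+L_J$. By (Z1), this contradicts Lemma \ref{LemInduction} with $j=J$.

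Hence all the sets $Z(t)\cup\Omega^c$ lie in one ball $B(0,R_1)$. For $R>R_1$, Lemma \ref{LemLocal} with $\omega=\min\{1,\exp(\kappa_0(|x|-R))\}$ gives
$$\|v(t)\|_{H^1(\{|x|>R\})}\le C\big(|e(t)|_2+\exp(-\kappa_0(R-R_1))\big).$$
Let $t_n\to\infty$. Since $v$ is bounded in $H^1$ and $e(t)\to0$ in $X$, the sequences $v(t_n)$ and $u(t_n)$ have subsequences converging in $X$ to a common limit $u_\infty$. By continuity $u_\infty=Gg(u_\infty)$, and $\J(u_\infty)=\Psi(u_\infty)=\lim_{t\to\infty}\Psi(u(t))$.
\end{proof}

\section{Almost critical values}\label{sec:Sard}

We first prove Lemma \ref{LemSard} for polynomials. We use two standard facts about semialgebraic sets \cite[Chapter 3]{vdD}. Every such set is a finite union of cells which are cylindrical with respect to a given order of the coordinates. In a semialgebraic family of functions of one variable, the number of intervals needed to make each function monotone is uniformly bounded.

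\begin{Lem}\label{LemPoly}
For all $n,l$ there is $C$ with the following property. Let $P(s,z)$ be a polynomial of degree at most $l$ on $\R\times\R^n$, let $Q_0$ be a cube of side at most $1$, and let $c,\eps>0$. Then
$$\Sigma:=\{(s,z)\in Q_0:\ |\nabla_zP|\le\eps,\ \partial_sP\le-c\}$$
can be split into at most $C$ classes, in each of which
$$P(s',z')-P(s,z)\le-c(s'-s)+C\eps\qquad\hbox{whenever }s\le s' .$$
\end{Lem}
\begin{proof}
The sets $\Sigma$ form a semialgebraic family, with parameters $P,Q_0,c,\eps$. Decompose the total space into cells, ordering the coordinates as parameters, $s$, $z$. This splits each $\Sigma$ into a bounded number of cells, which we take as the classes.

Each of these cells is homeomorphic to $I\times(0,1)^j$, where $I$ is a point or an interval. The homeomorphism preserves $s$ and is semialgebraic jointly with the parameters. By pulling back segments, we join any two points of a cell by a continuous, piecewise $C^1$ path in the cell on which $s$ is monotone. These paths form a semialgebraic family. Each coordinate therefore has a bounded number of monotonicity intervals, and the lengths of the paths are bounded. It remains to integrate $dP=\partial_sP\,ds+\nabla_zP\cdot dz$ along such a path.
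\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSard}]
Constants below depend on $k,M,\eta$, but not on $Q,U,\gamma$. Since $\cK$ is bounded on the functions satisfying \eqref{classA}, we may assume that $\gamma$ is small.

\emph{Step 1. Reduction to finite dimensions.} For $R>0$ let $\xi_R$ be a smooth odd function with $|\xi_R'|\le1$ and $|\xi_R|\le2R$, which is the identity on $[-R,R]$ and constant near $\pm\infty$. Put $\tilde f(x,t):=f(x,\xi_M(t))$ for $x\in Q$, and $\tilde f(x,t):=f(x,\xi_\beta(t))$ for $x\notin Q$. For $|s|\le2\eps_0$ put
$$b(x,t,s):=\tilde f(x,t)+(s-U(x))t .$$
Then $|b_t|\le4\eps_0$ outside $Q$, and $|b_t|\le C_1$ in $Q$.

Divide $Q$ into $n$ congruent cubes. Let $\Pi\vp$ be equal to the mean of $\vp$ on each of them, and to $0$ outside $Q$. With $n$ bounded independently of $Q$, we can arrange that
$$C_0C_1|\vp-\Pi\vp|_{L^2(Q)}\le\tfrac14\|\vp\|,\qquad C_0C_1|\vp-\Pi\vp|_{L^\infty(Q)}\le\tfrac14\|\vp\|_{W^{1,\infty}} .$$
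Identify the range of $\Pi$ with $\R^n$. For $z\in\R^n$ consider the map
$$\Phi_{s,z}(\vp):=H_0^{-1}b(x,\vp-\Pi\vp+z,s).$$
By Lemma \ref{LemWeight} and the choice of $\eps_0$, it is a contraction with constant $1/2$, both in $H^1$ and in $Y:=H^1\cap W^{1,\infty}$.

By (F1), the superposition operator defined by $b$ is smooth on $L^2\cap L^\infty$, and its derivatives are bounded on bounded sets. By the implicit function theorem, the fixed point $\psi(s,z)\in Y$ of $\Phi_{s,z}$ is smooth in $(s,z)$. For bounded $z$, each of its derivatives is bounded uniformly in $Q$ and $U$.

Let $\tilde F$ be the primitive of $\tilde f$ vanishing at $0$, and put
$$\mathcal I_s(\vp):=\frac12\langle(H_0+U-s)\vp,\vp\rangle-\int\tilde F(x,\vp),\qquad h(s,z):=\mathcal I_s(\psi(s,z)).$$
The functional $\mathcal I_s$ is smooth on $Y$, and its derivative is Lipschitz from $H^1$ to $H^{-1}$. The function $h$ is smooth, with the same kind of uniform bounds as $\psi$.

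Let $(s,\vp)\in\cA(Q,U,\gamma)$ and $z:=\Pi\vp$. Then $|z|\le C$ and $\tilde f(\vp)=f(\vp)$. Hence $\|\vp-\Phi_{s,z}(\vp)\|\le C_0\gamma$, and so $\|\vp-\psi(s,z)\|\le2C_0\gamma$. Moreover $\|\mathcal I_s'(\vp)\|_{H^{-1}}\le\gamma$ and $\mathcal I_s(\vp)=\cK(\vp)+\frac12\mathcal I_s'(\vp)\vp$. It follows that
\begin{equation}\label{reduced}
|h(s,z)-\cK(\vp)|+|\nabla_zh(s,z)|+\Big|\partial_sh(s,z)+\frac12|\vp|_2^2\Big|\le C\gamma .
\end{equation}

\emph{Step 2. Polynomial approximation.} Choose an integer $l$ such that $(n+1)/l\le\eta$. Cover the bounded set of points $(s,z)$ obtained in Step 1 by at most $C\gamma^{-\eta}$ cubes of side $\gamma^{1/l}$. On each cube let $P$ be the Taylor polynomial of $h$ of degree $l$ at the centre. Then $|P-h|+|\nabla P-\nabla h|\le C\gamma$ on that cube.

By \eqref{classA} and \eqref{reduced}, for small $\gamma$ the point $(s,z)$ associated with $(s,\vp)$ satisfies
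$$|P-\cK(\vp)|\le C\gamma,\qquad|\nabla_zP|\le C\gamma,\qquad\partial_sP\le-\frac1{4M^2}.$$
We classify $(s,\vp)$ by a cube containing $(s,z)$ and by the class of $(s,z)$ given by Lemma \ref{LemPoly}. There are at most $C\gamma^{-\eta}$ classes, and the required inequality holds in each of them.
\end{proof}

\end{document}
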